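\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,a4wide,palatino}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Willmore flow of planar networks past singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The elastic flow of a planar network with free angles is known to exist as long as no
curve collapses and the tangents at no junction become collinear. We show that each of these
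events can happen alone in finite time, and we continue the flow beyond them. Every Triod of
finite energy is the initial datum of a global weak solution which is smooth outside a compact set
of times of zero $\frac13$--dimensional measure and converges to a stationary network.
Theta--networks are continued until a curve collapses. For non--degenerate data of either type we
prove existence and uniqueness of classical solutions in the energy space. The main point is that
the balance of forces at a triple junction lets the rate of dissipation control the angles.
\end{abstract}

\section{Introduction}

A Triod consists of three plane curves running from a common junction to three distinct fixed
points. A Theta--network consists of three curves joining two junctions. Their energy is
\[
E_\mu=\sum_{i=1}^3\int_{\gamma^i}(k^2+\mu)\dd s\,,\qquad\mu>0\,,
\]
and its $L^2$--gradient flow, introduced for networks by Barrett, Garcke and
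N\"urnberg~\cite{BGN}, moves each curve with normal velocity $-2k_{ss}-k^3+\mu k$. In the
$C^0$--flow the angles at the junctions are free, and in the $C^1$--flow they equal $120$
degrees. We call a network non--degenerate if all its curves have positive length and at no
junction the three tangents are collinear.

Garcke, Menzel and Pluda~\cite{GMP19} proved that both flows have a unique solution for a short
time if the initial network is non--degenerate, is of class $C^{4+\alpha}$ and satisfies
compatibility conditions up to order four. One would like a solution for all times and all
networks of finite energy. We show that classical solutions cannot achieve this, and that for the
$C^0$--flow of Triods weak solutions do.

\begin{theorem*}
The following holds for the $C^0$--flow.
\begin{enumerate}
\item Every non--degenerate Triod or Theta--network of class $H^2$ is the initial datum of a
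unique maximal classical solution (Theorem~\ref{wellposed}).
\item Every Triod of class $H^2$, degenerate or not, is the initial datum of a weak solution on
$[0,\infty)$, which extends the classical solution if the Triod is non--degenerate. It is smooth
outside a compact set of times $\Sigma$ with $\mathcal H^{1/3}(\Sigma)=0$, and it converges as
$t\to\infty$ to a stationary Triod, possibly with one collapsed curve. For Theta--networks a weak
solution with $\mathcal H^{1/3}(\Sigma)=0$ exists for all times or until a curve collapses, and it
converges if the lengths stay away from zero (Theorems~\ref{global} and~\ref{convergence}).
\item There are Triods whose tangents at the junction become collinear in finite time while all
lengths stay away from zero, and Triods that lose a curve in finite time while the angles stay
non--degenerate. Theta--networks of small energy vanish in finite time (Theorem~\ref{examples}).
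\end{enumerate}
The $C^1$--flow also has solutions of finite lifespan (Theorem~\ref{C1}).
\end{theorem*}

Weak solutions are described in Definition~\ref{weak}. They solve the equation and the boundary
conditions classically outside $\Sigma$, satisfy the energy inequality, and sweep out no area
during the times in $\Sigma$. When a curve of a Triod collapses we keep its length equal to zero,
so that from then on the junction rests at an endpoint.

\medskip

The proof starts from the boundary condition $\sum_i(2k^i_s\nu^i-\mu\tau^i)=0$. Three collinear
unit vectors cannot add up to zero, so the tangents can only be nearly collinear if $k_s$ is large.
Combined with an identity for the dissipation $y=-\frac{\mathrm d}{\mathrm dt}E_\mu$, this gives
$y'\le C(1+y)^{5/2}$ with a constant that does not depend on the angles. To pass a singular time
we interrupt the flow shortly before it and minimise the energy plus a large multiple of the swept
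area. The minimiser satisfies the natural boundary conditions and has bounded velocity. Hence it is
quantitatively non--degenerate unless a curve has collapsed, and the flow can be restarted. The
differential inequality survives these interruptions and gives the regularity of the limit.

\medskip

Short time existence for the $C^0$--flow was extended to $\R^n$ by Dall'Acqua, Lin and
Pozzi~\cite{DLP21}, and to data in $W_p^{4-4/p}$, $p>5$, satisfying the boundary conditions by
Garcke, Menzel and Pluda~\cite{GMP20}. Long time existence is proved in~\cite{DLP19,GMP20} under
the assumption that lengths and angles do not degenerate, and~\cite{DLP19} also gives convergence
along subsequences; see the survey~\cite{MPP}. The most general results we know are due to Benatti
and Pluda~\cite{BP}. They cover flows of any order and many boundary conditions, including the
$C^1$--flow, again for data in fractional Sobolev spaces and conditionally on non--degeneracy. They
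remark that degeneration can occur; we do not know of an earlier proof that it happens in finite
time. Control of the degeneration is left open in~\cite{DLP19}, the flow past singularities
in~\cite{GMP20}, and convergence in~\cite{BP}.

Several of our tools are borrowed. The $L^2$--norm of the velocity, or of $k_{ss}$, is also the
basic quantity in~\cite{DLP19,GMP20,BP}. The structure of our weak solutions and the estimate of
$\Sigma$ follow Leray~\cite{Leray} and Scheffer~\cite{Scheffer}, and the penalised minimisation is
in the spirit of Ekeland~\cite{Ekeland}. For single curves, data in the energy space were treated
by Rupp and Spener~\cite{RS}, and convergence was proved in~\cite{NO,DPS}. Pluda and
Pozzetta~\cite{PP} studied the \L ojasiewicz--Simon inequality, and a collapse in infinite time,
for the motion of networks by curvature.

\medskip

We do not prove that $\Sigma$ is finite or that weak solutions are unique, and we do not continue a
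Theta--network after a collapse. For the $C^1$--flow we only give the example. Unlike the result
of~\cite{GMP19}, ours needs $\mu>0$.

\medskip

Section 2 defines the solutions and states the known result on which we build. Section 3 treats the
$C^0$--flow and Section 4 the $C^1$--flow.

\section{The elastic flow for networks}

The rescaling $\gamma\mapsto\sqrt\mu\,\gamma$, $t\mapsto\mu^2t$ allows us to take $\mu=1$. We
write $E=E_1$.

\subsection{Notation and definitions}

\subsubsection{Networks}

\begin{dfnz}
A \emph{network} is a triple of Lipschitz curves $\gamma^i:[0,1]\to\R^2$ with
$\gamma^1(0)=\gamma^2(0)=\gamma^3(0)=:O$ such that either $\gamma^i(1)=P^i$ for three given
distinct points (a \emph{Triod}) or $\gamma^1(1)=\gamma^2(1)=\gamma^3(1)$ (a
\emph{Theta--network}). The curves may intersect. We fix the type and the points $P^i$, and denote
by $\X$ the set of networks whose curves are of class $H^2$ and have constant speed
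$|\gamma^i_x|=L^i\ge0$. A \emph{variation} is a triple $\psi\in H^2$ that satisfies the same
conditions at the ends, with $0$ in place of $P^i$.
\end{dfnz}

We write $J$ for the rotation by $\pi/2$, and $\tau=\gamma_s$, $\nu=J\tau$, $\tau_s=k\nu$. Integrals
and the norm $\|\cdot\|$ of $L^2(\mathrm ds)$ are taken over the whole network unless a single
curve is under discussion. The spaces $H^m$ and $C^m$ refer to the variable $x$. On $\X$ we set
\[
E(\gamma)=\sum_{L^i>0}\Big((L^i)^{-3}\int_0^1|\gamma^i_{xx}|^2\dd x+L^i\Big),\qquad
\ell(\gamma)=\min_iL^i .
\]
A network with $\ell=0$ is \emph{collapsed}. If $\ell>0$ we put
\[
\delta(\gamma)=\min_{\text{junctions}}\ \min_{|e|=1}\ \max_i|\la e,\nu^i\ra|\in[0,1].
\]
Thus $\gamma$ is non--degenerate if and only if $\ell>0$ and $\delta>0$.

\subsubsection{Swept area}

For two networks $\gamma,\sigma$ let
\[
d(\gamma,\sigma)=\inf_h\sum_i\int_0^1\!\!\int_0^1|\det(h^i_r,h^i_x)|\dd x\dd r ,
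\]
where $h$ ranges over the Lipschitz homotopies from $\gamma$ to $\sigma$ through networks
$h(r,\cdot)$. This is a pseudo--distance which does not see reparametrisations. The linear homotopy
gives
\begin{equation}\label{linear}
d(\gamma,\gamma+\psi)\le\sum_i\int_0^1|\det(\psi^i,\gamma^i_x)|+|\det(\psi^i,\psi^i_x)|\dd x ,
\end{equation}
so $d$ is continuous under uniform convergence with bounded length. Two curves of a network form a
loop, closed by a fixed segment in the case of a Triod. By the area formula $d$ bounds the
$L^1(\R^2)$--distance between the winding numbers of corresponding loops. It does not see a
junction sliding along curves that coincide.

\begin{lemma}\label{lsc}
Every sequence $\gamma_n\in\X$ of bounded energy has a subsequence for which there is
$\gamma\in\X$ with $E(\gamma)\le\liminf E(\gamma_n)$ and
$d(\gamma,\sigma)\le\liminf d(\gamma_n,\sigma)$ for all $\sigma\in\X$. If the $\gamma_n$ are
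uniformly bounded, then $\gamma$ is the $C^1$--limit of the subsequence. Otherwise $\gamma$ can be
taken to be a point.
\end{lemma}
\begin{proof}
Since $\int_0^1|\gamma_{xx}|^2\dd x\le E^4$, a uniformly bounded sequence is bounded in $H^2$, and
the claim follows. Otherwise the $\gamma_n$ are Theta--networks and we may assume that they go to
infinity. Let $\pi$ be the nearest point projection onto a closed disc containing $\sigma$. It does
not increase area, so $d(\pi\circ\gamma_n,\sigma)\le d(\gamma_n,\sigma)$. The length of
$\pi\circ\gamma_n$ tends to zero, hence so does its distance from a point, and any two points have
distance zero.
\end{proof}

\subsection{Definition of the flow}

If $\ell(\gamma)>0$ and $\psi$ is a variation, then (see~\cite[Section 2.1]{MPP})
\begin{equation}\label{var1}
\mathrm dE_\gamma(\psi)=\int2\la\gamma_{ss},\psi_{ss}\ra+(1-3k^2)\la\tau,\psi_s\ra\dd s .
\end{equation}
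For $\gamma\in H^4$ we introduce the normal velocity, the force and the dissipation,
\[
V=-2k_{ss}-k^3+k,\qquad F=2\gamma_{sss}+(3k^2-1)\tau=2k_s\nu+(k^2-1)\tau,\qquad y=\|V\|^2 .
\]
Then $F_s=-V\nu$ and
\begin{equation}\label{var2}
\mathrm dE_\gamma(\psi)=-\int V\la\psi,\nu\ra\dd s+\sum_i\big[2k\la\psi_s,\nu\ra-\la F,\psi\ra\big]_0^1 .
\end{equation}

\begin{dfnz}
A network $\gamma\in\X\cap H^4$ with $\ell>0$ is \emph{balanced} if $k=0$ at both ends of every
curve and $\sum_iF^i=0$ at every junction. A \emph{classical solution} of the $C^0$--flow on an open
interval is a smooth family of balanced networks with $\la\gamma_t,\nu\ra=V$. A \emph{pinned
solution} is a smooth family of collapsed Triods whose two non--constant curves satisfy
$\la\gamma_t,\nu\ra=V$ and have $k=0$ at both ends. A solution on $(0,T)$ \emph{starts at}
$\gamma_0$ if $\gamma(t)\to\gamma_0$ in $H^2$ as $t\to0$.
\end{dfnz}

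These are the boundary conditions of~\cite{GMP19}. As the speed is constant in $x$, uniqueness in
our sense is geometric uniqueness. Along both kinds of solution $E'=-y$, and the flow itself is a
homotopy which sweeps out area at the rate $v:=\int|V|\dd s\le(Ey)^{1/2}$.

\begin{dfnz}\label{weak}
Let $I$ be a closed interval with left endpoint $0$. A family $\gamma(t)\in\X$, $t\in I$, is a
\emph{weak solution} with initial datum $\gamma(0)$ if there is a closed null set $\Sigma\subset I$
containing the endpoints of $I$ such that
\begin{itemize}
\item[(a)] $\gamma$ is a classical or a pinned solution on each component of $I\setminus\Sigma$;
\item[(b)] $E(\gamma(t))+\int_r^ty\le E(\gamma(r))$ whenever $r<t$ and either $r=0$ or
$r\notin\Sigma$;
\item[(c)] $d(\gamma(r),\gamma(t))\le\int_r^tv$ whenever $r<t$.
\end{itemize}
\end{dfnz}

We use the following form of~\cite[Theorems 1.1--1.3]{GMP20}. It applies to our data because
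$H^4\subset W_p^{4-4/p}$ for $5<p<10$.

\begin{teo}[Garcke, Menzel, Pluda]\label{known}
Let $\gamma_0$ be balanced and non--degenerate. Then a classical solution starting at $\gamma_0$
exists on an interval $(0,T)$ such that $T=\infty$ or $\liminf_{t\to T}\min\{\ell,\delta\}=0$.
\end{teo}

\section{$C^0$--Flow}

In this section all networks have energy at most $E_0$, and constants may depend on $E_0$. We
abbreviate $Z=1+y$ and $Q=\int V^2+V_s^2+V_{ss}^2\dd s$.

\subsection{A priori estimates}

\begin{lemma}\label{static}
On each curve of a balanced network, of length $L$, we have
\[
\|k_{ss}\|\le CZ^{1/2},\qquad\|k\|_\infty\le CZ^{1/8},\qquad
\|k_s\|_\infty\le C\min\{Z^{3/8},L^{1/2}Z^{1/2}\}.
\]
Moreover
\begin{equation}\label{angle}
\delta^{-1}\le3+6\|k_s\|_\infty\le CZ^{3/8}.
\end{equation}
In particular balanced networks are non--degenerate.
\end{lemma}
\begin{proof}
Since $k$ vanishes at both ends, $k_s$ vanishes somewhere, and
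\begin{equation}\label{GN}
\begin{gathered}
\|k\|_\infty^2\le\|k\|\|k_s\|,\qquad\|k_s\|^2\le\|k\|\|k_{ss}\|,\\
\|k_s\|_\infty^2\le2\|k_s\|\|k_{ss}\|,\qquad\|k_s\|_\infty\le L^{1/2}\|k_{ss}\|.
\end{gathered}
\end{equation}
Hence $2\|k_{ss}\|\le\|V\|+\|k\|+\|k\|^{5/2}\|k_{ss}\|^{1/2}$, and the first three bounds follow.
Choose a junction and a unit vector $e$ with $|\la e,\nu^i\ra|\le\delta$ for all $i$. Each
$\la e,\tau^i\ra$ is within $\delta^2$ of $1$ or $-1$, and a sum of three signs has modulus at
least one. Therefore
\[
1-3\delta^2\le\Big|\sum_i\la e,\tau^i\ra\Big|=2\Big|\sum_ik_s^i\la e,\nu^i\ra\Big|\le6\|k_s\|_\infty\delta .\qedhere
\]
\end{proof}

\begin{lemma}\label{straight}
Let a curve of class $H^4$ have $k=0$ at both ends and $\int|k|\dd s\le4/3$. Then
$\|k\|\le\|V\|$. If also $\|V\|\le1$, then $\|k_s\|_\infty\le2\|V\|$.
\end{lemma}
\begin{proof}
From $2\|k\|_\infty^{3/2}\le\frac32\int|k|^{1/2}|k_s|$ we get
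$\int k^4\le\frac9{16}(\int|k|)^2\|k_s\|^2\le\|k_s\|^2$. Thus
\[
\int Vk=2\|k_s\|^2-\int k^4+\|k\|^2\ge\|k_s\|^2+\|k\|^2,
\]
so $\|k\|$ and $\|k_s\|$ are at most $\|V\|$. If $\|V\|\le1$, then~\eqref{GN} gives in turn
$\|k^3\|\le\|V\|$, $2\|k_{ss}\|\le3\|V\|$ and $\|k_s\|_\infty^2\le3\|V\|^2$.
\end{proof}

Now let $\gamma$ be a classical solution and write $\gamma_t=V\nu+\lambda\tau$. Then
$\gamma_{ts}=(V_s+k\lambda)\nu+(\lambda_s-kV)\tau$, and constant speed means
$\lambda_s-kV=L'/L$. Integrating, $\|\lambda\|_\infty$ and $|L'|$ are bounded by twice the sum of
$\int|kV|$ and the largest value of $|\lambda|$ at an end. At a junction the three curves have the
same velocity, so $|\gamma_t|\le\delta^{-1}\|V\|_\infty$ there. Consequently
\begin{equation}\label{velocity}
\|\gamma_t\|_\infty\le C\delta^{-1}\|V\|_\infty,\qquad
\|\gamma_t\|_{H^1}\le C(\ell_0)\,\delta^{-1}\|V\|_{H^1}\quad\text{if }\ell\ge\ell_0 .
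\end{equation}

\begin{lemma}
Along a classical solution
\begin{equation}\label{identity}
\begin{split}
\frac12y'={}&-\int2V_{ss}^2+V_s^2+k^2V_s^2+6k^2VV_{ss}+2k^4V^2-\tfrac12kV^3\dd s\\
&-\sum_i\big[4\lambda k_sV_s+\tfrac12\lambda V^2\big]_0^1 .
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
The operator $D=\partial_t-\lambda\partial_s$ satisfies $D\partial_s=\partial_sD+kV\partial_s$ and
$Dk=q:=V_{ss}+k^2V$. Hence $Dk_s=q_s+kk_sV$ and
\[
DV=-2(Dk_s)_s-2kk_{ss}V-(3k^2-1)q .
\]
On each curve
$\frac12\frac{\mathrm d}{\mathrm dt}\int V^2=\int(VDV-\frac12kV^3)+[\frac12\lambda V^2]_0^1$. We
integrate by parts and use $-2k_{ss}=V+k^3-k$ and
$2\int kk_sVV_s=-\int k^2(V_s^2+VV_{ss})$. This gives the integral in~\eqref{identity} and the
boundary term $[B]_0^1$, where
\[
B=-2VDk_s+2V_sq+VV_s+\tfrac12\lambda V^2 .
\]
At an end $k=0$ for all times. There $q=-\lambda k_s$, $Dk_s=\partial_tk_s+\frac12\lambda V$,
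$\tau_t=V_s\nu$ and $F=2k_s\nu-\tau$. It follows that
$\la F_t,\gamma_t\ra=2V\partial_tk_s-VV_s-2\lambda k_sV_s$, so that
\[
B=-\la F_t,\gamma_t\ra-4\lambda k_sV_s-\tfrac12\lambda V^2 .
\]
The first term vanishes at a fixed endpoint, and its sum over a junction vanishes because
$\sum_iF^i=0$.
\end{proof}

\begin{prop}\label{ode}
A classical solution satisfies
\begin{itemize}
\item[(i)] $y'+Q\le C(\ell_0)Z^{3/2}y$ whenever $\ell\ge\ell_0$;
\item[(ii)] $y'+Q\le C(\ell_0,\delta_0)Z^{4/5}y$ whenever $\ell\ge\ell_0$ and $\delta\ge\delta_0$;
\item[(iii)] $y'+Q\le CZ^{7/2}y$ in the case of a Triod, whatever its lengths and angles.
\end{itemize}
\end{prop}
\begin{proof}
Since $|6k^2VV_{ss}|\le V_{ss}^2+9k^4V^2$, Lemma~\ref{static} and~\eqref{identity} give
\begin{equation}\label{master}
\tfrac12y'+Q\le C\Big(Z^{1/2}y+y^{1/2}\|V\|_\infty^2
+\delta^{-1}\|V\|_\infty\|k_sV_s\|_\infty+\delta^{-1}\|V\|_\infty^3\Big).
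\end{equation}
If $\ell\ge\ell_0$, then $\|V\|_\infty\le Cy^{3/8}Q^{1/8}$ and $\|V_s\|_\infty\le Cy^{1/8}Q^{3/8}$.
The last three terms are bounded by multiples of $y^{5/4}Q^{1/4}$,
$\delta^{-1}Z^{3/8}y^{1/2}Q^{1/2}$ and $\delta^{-1}y^{9/8}Q^{3/8}$. By Young's inequality
\[
y'+Q\le C\big(\delta^{-2}Z^{3/4}+\delta^{-8/5}Z^{4/5}\big)y .
\]
This proves (ii), and (i) follows by inserting~\eqref{angle}.

On a Triod $V$ vanishes at $x=1$, so $\|V\|_\infty^2\le2y^{1/2}Q^{1/2}$. On each curve
$\|V_s\|_\infty\le L^{-1/2}\|V_s\|+L^{1/2}\|V_{ss}\|$, so Lemma~\ref{static} gives
$\|k_sV_s\|_\infty\le CZ^{1/2}Q^{1/2}$. Using~\eqref{angle}, the last three terms
of~\eqref{master} are bounded by multiples of $yQ^{1/2}$, $Z^{7/8}y^{1/4}Q^{3/4}$ and
$Z^{3/8}y^{3/4}Q^{3/4}$. Young's inequality gives (iii).
\end{proof}

\subsection{Existence and uniqueness in the energy space}

\begin{lemma}\label{smoothing}
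Let $\gamma$ be a classical solution on $(0,T)$, $T\le1$, with $\ell\ge\ell_0$ and
$\delta\ge\delta_0$. With $C=C(\ell_0,\delta_0)$ we have $y(t)\le C/t$ and
$\|\gamma(t)-\gamma(r)\|_{C^1}\le Ct^{1/8}$ for $0<r<t<T$, and
\begin{equation}\label{integrable}
\int_0^Ty+\|\gamma_t\|_\infty^{4/3}+\|\gamma_t\|_{H^1}^{8/7}\dd t<\infty .
\end{equation}
\end{lemma}
\begin{proof}
By Proposition~\ref{ode}(ii) we have $(\log Z)'\le CZ$, and $\int_0^TZ\le1+E_0$. So
$Z(t)\le CZ(r)$ for $r<t$, and averaging over $r$ gives $Z(t)\le C/t$. Integrating (ii) over
$I_r=(r,2r)\cap(0,T)$ then gives $\int_{I_r}Q\le C/r$. By~\eqref{velocity} and interpolation,
$\|\gamma_t\|_\infty^8\le Cy^3Q$ and $\|\gamma_t\|_{H^1}^4\le CyQ$. H\"older's inequality yields
\[
\int_{I_r}\|\gamma_t\|_\infty^{4/3}\le Cr^{1/6},\qquad
\int_{I_r}\|\gamma_t\|_{H^1}^{8/7}\le Cr^{1/7},\qquad
\int_{I_r}\|\gamma_t\|_{H^1}\le Cr^{1/4}.
\]
Summing over dyadic $r$ we obtain~\eqref{integrable} and
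$\|\gamma(t)-\gamma(r)\|_{H^1}\le Ct^{1/4}$. Interpolation with the bound in $H^2$ finishes the
proof.
\end{proof}

By continuity there is therefore a time $T_0=T_0(E_0,\ell_0,\delta_0)>0$ with the following
property. A classical solution that starts with $\ell\ge2\ell_0$ and $\delta\ge2\delta_0$ satisfies
$\ell>\ell_0$ and $\delta>\delta_0$ at all times $t\le T_0$ at which it exists. In particular the
solution of Theorem~\ref{known} exists beyond $T_0$.

\begin{prop}\label{unique}
Let $\gamma,\tilde\gamma:[0,T]\to\X$ be continuous in $C^1$, with bounded energy and the same
non--degenerate initial value. Suppose that both satisfy~\eqref{integrable}, and that for almost
every $t$ both are balanced and move with their normal velocities $V$ and $\tilde V$. Then
$\gamma=\tilde\gamma$ for small times.
\end{prop}
\begin{proof}
Put $\Phi=\gamma-\tilde\gamma$, $\bar\gamma=\frac12(\gamma+\tilde\gamma)$ and
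$f=\la\Phi,J\bar\gamma_x\ra$. For small times $\bar\gamma$ is bounded in $H^2$ and close to the
initial network in $C^1$. In this proof all integrals are with respect to $x$. Let
$X_0=\|f\|_{L^2}$, $X_1=\|\Phi\|_{H^1}$ and $X_2=\|\Phi\|_{H^2}$.

\emph{Step 1: interpolation.} We claim that
\begin{equation}\label{interp}
X_1\le CX_0^{1/2}X_2^{1/2},\qquad\|\Phi\|_\infty\le CX_0^{3/4}X_2^{1/4},\qquad
\|\Phi\|_{C^1}\le CX_0^{1/4}X_2^{3/4}.
\end{equation}
On each curve $\la\Phi_x,\bar\gamma_x\ra=\frac12(L^2-\tilde L^2)=:a$ is constant in $x$. So the
tangential part $\eta=\la\Phi,\bar\tau\ra$ satisfies
$\eta_x=(a+\bar\theta_xf)/|\bar\gamma_x|$, where $\bar\theta$ is the angle of $\bar\tau$.
Integrating, we bound first $|a|$ and then $\|\eta\|_\infty$ by $C(|\Phi(0)|+|\Phi(1)|+X_0)$. By
non--degeneracy, $|\Phi|\le C\|f\|_\infty$ at the junctions. Since $\|f\|_{H^1}\le CX_1$, we get
\[
\|\Phi\|_\infty\le C\|f\|_\infty\le C(X_0X_1)^{1/2},\qquad\|\Phi\|_{C^1}\le C(X_1X_2)^{1/2}.
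\]
Next, $\la\Phi_{xx},\bar\gamma_x\ra=-\la\Phi_x,\bar\gamma_{xx}\ra$. We integrate $\int|\Phi_x|^2$ by
parts and split $\Phi$ into its normal and tangential parts to find
\[
X_1^2\le C\big(X_0X_2+\|\Phi\|_\infty\|\Phi\|_{C^1}\big)\le C\big(X_0X_2+X_1(X_0X_2)^{1/2}\big).
\]
This proves~\eqref{interp}.

\emph{Step 2: Gronwall's inequality.} For constant speed,~\eqref{var1} reads
\[
\mathrm dE_\gamma(\psi)=\sum_i\int2L^{-3}\la\gamma_{xx},\psi_{xx}\ra
+\big(L^{-1}-3L^{-5}|\gamma_{xx}|^2\big)\la\gamma_x,\psi_x\ra .
\]
As $|L-\tilde L|\le X_1$, it follows that
$(\mathrm dE_\gamma-\mathrm dE_{\tilde\gamma})(\Phi)\ge cX_2^2-C\|\Phi\|_{C^1}^2$. Since $\Phi$ is a
variation,~\eqref{var2} gives
\[
\sum_i\int(V-\tilde V)f=-(\mathrm dE_\gamma-\mathrm dE_{\tilde\gamma})(\Phi)
-\frac12\sum_i\int(V+\tilde V)\la\Phi,J\Phi_x\ra .
\]
On the other hand $LV=\la\gamma_t,J\gamma_x\ra$, and likewise for $\tilde\gamma$, so
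\[
f_t=L(V-\tilde V)+(L-\tilde L)\tilde V-\la\bar\gamma_t,J\Phi_x\ra+\la\Phi,J\bar\gamma_{tx}\ra .
\]
Let $G=\sum_i(L^i)^{-1}\int(f^i)^2$, which is comparable to $X_0^2$. Put $Y=y+\tilde y$,
$n=\|\bar\gamma_t\|_\infty$ and $m=\|\gamma_t\|_{H^1}+\|\tilde\gamma_t\|_{H^1}$, and note that
$|L'|\le m$. Using~\eqref{interp} and Young's inequality we obtain
\begin{align*}
G'&\le-cX_2^2+C\big(\|\Phi\|_{C^1}^2+Y^{1/2}\|\Phi\|_\infty X_1+nX_0X_1+mX_0\|\Phi\|_\infty\big)\\
&\le-cX_2^2+C\big(X_0^{1/2}X_2^{3/2}+Y^{1/2}X_0^{5/4}X_2^{3/4}+nX_0^{3/2}X_2^{1/2}+mX_0^{7/4}X_2^{1/4}\big)\\
&\le C\big(1+Y^{4/5}+n^{4/3}+m^{8/7}\big)G .
\end{align*}
The coefficient is integrable and $G(0)=0$. Hence $G=0$, and $\Phi=0$ by~\eqref{interp}.
\end{proof}

The proposition can be applied again at every later time at which the two families agree and are
non--degenerate. So they agree as long as one of them is non--degenerate.

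\begin{lemma}\label{compact}
Let $\gamma_n$ be classical solutions defined near $[a,b]$, on which $y$, $1/\ell$ and $|O|$ are
uniformly bounded. Then a subsequence converges in $C([a,b];C^3)$, the limit is a classical
solution on $(a,b)$, and $V_n\to V$ in $L^2((a,b)\times(0,1))$.
\end{lemma}
\begin{proof}
By Lemma~\ref{static}, Proposition~\ref{ode}(i) and~\eqref{velocity}, the functions $1/\delta$,
$\gamma_n$, $V_n$ and $\partial_t\gamma_n$ are bounded in $L^\infty$, $L^\infty H^4$, $L^2H^2$ and
$L^2H^1$ respectively. So a subsequence converges in $C([a,b];C^3)$ to some $\gamma$. Then
$V_n\to V$ in $C([a,b];H^{-1})$, and hence in $L^2$. Every $\gamma(r)$ is balanced, $\gamma$ moves
with normal velocity $V$, and~\eqref{integrable} holds on $(a,b)$. By Proposition~\ref{unique},
$\gamma$ agrees on $[r,r+T_0]\cap[a,b]$ with the solution of Theorem~\ref{known} starting at
$\gamma(r)$, where $T_0$ does not depend on $r$. So $\gamma$ is smooth on $(a,b)$.
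\end{proof}

\begin{teo}\label{wellposed}
Every non--degenerate $\gamma_0\in\X$ is the initial datum of a unique maximal classical solution.
Its lifespan $T_{\max}$ is bounded below in terms of an upper bound for $E(\gamma_0)$ and lower
bounds for $\ell(\gamma_0)$ and $\delta(\gamma_0)$. If $T_{\max}<\infty$, then
$\min\{\ell,\delta\}\to0$ as $t\to T_{\max}$.
\end{teo}
\begin{proof}
Uniqueness follows from Lemma~\ref{smoothing} and Proposition~\ref{unique}.

To prove existence, approximate $\partial_x^2\gamma_0^i$ in $L^2$ by functions in
$C_c^\infty(0,1)$ and integrate twice, keeping the endpoints. This gives smooth non--degenerate
networks, close to $\gamma_0$ in $H^2$, that are affine near their ends. Fix
$\chi\in C_c^\infty([0,1))$ equal to $x^3/6$ near $0$. At the junction $x=0$ add
$a^i\eps^3\chi(x/\eps)\nu^i(0)$ to the $i$--th curve. This perturbation is $O(\eps^{3/2})$ in $H^2$.
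It leaves $\gamma$, $\tau$ and $k$ unchanged at the junction and makes
$k^i_s(0)=a^i|\gamma^i_x(0)|^{-3}$. The normals span $\R^2$, so we can choose the $a^i$,
independently of $\eps$, such that $\sum_iF^i=0$. A second junction is treated in the same way.
After reparametrisation we have balanced networks that converge to $\gamma_0$ in $C^1$ and in
energy.

The corresponding solutions of Theorem~\ref{known} exist on a common interval $(0,T_0)$ and satisfy
the estimates of Lemma~\ref{smoothing} uniformly. By Lemma~\ref{compact} a subsequence converges to
a classical solution with $\|\gamma(t)-\gamma_0\|_{C^1}\le Ct^{1/8}$ and
$E(\gamma(t))\le E(\gamma_0)$. Lower semicontinuity of the energy of each curve now shows that
$\gamma(t)\to\gamma_0$ in $H^2$. Finally, if $T_{\max}<\infty$ and $\min\{\ell,\delta\}$ stayed away
from zero along some $t_n\to T_{\max}$, restarting at $t_n$ would extend the solution.
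\end{proof}

\begin{cor}\label{pinned}
Every collapsed Triod in $\X$ is the initial datum of a pinned solution on $(0,\infty)$.
\end{cor}
\begin{proof}
As the $P^i$ are distinct, exactly two curves are non--constant, and each joins $O$ to a different
point $P^i$. One such curve and its rotations by $\pm2\pi/3$ about $O$ form a non--degenerate Triod.
By uniqueness its evolution keeps the symmetry. So the junction stays at $O$, $\delta$ is constant
and $\ell\ge|P^i-O|$, whence $T_{\max}=\infty$. We do this for both curves.
\end{proof}

\subsection{Evolution past singular times}

\begin{teo}\label{global}
For every $\gamma_0\in\X$ there are $T_*\in[0,\infty]$ and a weak solution with initial datum
$\gamma_0$ that has the following properties. It is defined on $[0,\infty)$ for a Triod and on
$[0,T_*]\cap[0,\infty)$ for a Theta--network.
\begin{itemize}
\item[(i)] It is classical on $(0,T_*)\setminus\Sigma$. If $T_*<\infty$, there is a collapsed network
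$\gamma_*$ such that (b) and (c) hold at $t=T_*$ with $\gamma_*$ in place of $\gamma(t)$, and
$\gamma(T_*)=\gamma_*$ unless $T_*=0$. For $t>T_*$ a Triod is a pinned solution starting at
$\gamma_*$.
\item[(ii)] For every $t\in\Sigma\cap(0,T_*)$ there is $c>0$ such that
$1+y(r)\ge c(t-r)^{-2/3}$ for all $r\in(0,t)\setminus\Sigma$. Moreover $\mathcal H^{1/3}(\Sigma)=0$.
\item[(iii)] If $\gamma_0$ is non--degenerate, then $T_*\ge T_{\max}$ and $\gamma$ is the classical
solution on $(0,T_{\max})$.
\end{itemize}
\end{teo}

The next lemma provides the networks from which we restart.

\begin{lemma}\label{surgery}
There is $c_0=c_0(E_0)>0$ with the following property. Let $M\ge1$ and $\delta_M=c_0M^{-3/4}$. For
every $\sigma\in\X$ with $E(\sigma)\le E_0$ there is $\hat\sigma\in\X$ such that
\[
E(\hat\sigma)+Md(\hat\sigma,\sigma)\le E(\sigma)
\]
and either $\hat\sigma$ is collapsed or $\delta(\hat\sigma)\ge2\delta_M$.
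\end{lemma}
\begin{proof}
By Lemma~\ref{lsc} the functional $E+Md(\cdot,\sigma)$ has a minimiser $\hat\sigma$ in $\X$, and
comparison with $\sigma$ gives the inequality. Suppose that $\hat\sigma$ is not collapsed, and let
$\psi$ be a variation. We compare with the constant speed reparametrisation of
$\hat\sigma+\eps\psi$. The triangle inequality and~\eqref{linear} give
\[
|\mathrm dE_{\hat\sigma}(\psi)|\le M\int|\la\psi,\nu\ra|\dd s .
\]
By the Hahn--Banach theorem there is $W$ with $\|W\|_\infty\le M$ and
$\mathrm dE_{\hat\sigma}(\psi)=-\int W\la\psi,\nu\ra\dd s$ for all variations. By~\eqref{var1} the
distribution $F=2\hat\sigma_{sss}+(3k^2-1)\tau$ satisfies $F_s=-W\nu$ on each curve, so it is a
Lipschitz function. We deduce in turn that $\hat\sigma_{sss}\in L^1$, that $k$ and
$\hat\sigma_{sss}$ are bounded, and that $\hat\sigma\in W^{4,\infty}$. Hence $W=V$ and the boundary
terms in~\eqref{var2} vanish for all variations, which means that $\hat\sigma$ is balanced. Since
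$y\le M^2E_0$, the claim follows from~\eqref{angle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
If $\gamma_0$ is collapsed we take $T_*=0$ and $\gamma_*=\gamma_0$. Otherwise let $E_0=E(\gamma_0)$
and $\rho(\gamma)=\min\{\ell(\gamma),(1+|O|)^{-1}\}$.

\emph{Step 1: approximate solutions.} Fix $M\in\mathbb N$. Starting from $\gamma_0$ we apply three
rules. If $\rho\le1/M$, we stop. If $\rho>1/M$ and $\delta\le\delta_M$, we replace the current
network $\sigma$ by $\hat\sigma$ from Lemma~\ref{surgery}, which takes no time. Otherwise we follow
the classical solution until $\rho=1/M$ or $\delta=\delta_M$; by Theorem~\ref{wellposed} it does not
end earlier. By the remark after Lemma~\ref{smoothing}, consecutive replacements are separated by a
time bounded below in terms of $M$ and $E_0$. We obtain a right continuous family $\gamma_M$, defined
until it is stopped, with
\begin{equation}\label{approx}
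E(\gamma_M(t))+\int_r^ty_M\le E(\gamma_M(r)),\qquad
d(\gamma_M(r),\gamma_M(t))\le\int_r^tv_M+\frac{E_0}M
\end{equation}
for $r\le t$. For $r=0$ this also holds with $\gamma_0$ in place of $\gamma_M(0)$.

For $j\le M$ let $S_{M,j}\in[0,\infty]$ be the first time at which $\rho(\gamma_M)\le1/j$. We pass to
a subsequence along which $S_{M,j}\to S_j$ for every $j$, and put $T_*=\sup_jS_j$.

\emph{Step 2: the singular times.} By~\eqref{angle} there are $\eps_M\to0$ such that
$Z^{-3/2}\le\eps_M$ on every balanced network with $\delta\le\delta_M$. Let $g_M=\eps_M$ at $t=0$ and
at the times of replacement, and let $g_M=\max\{(1+y_M)^{-3/2},\eps_M\}$ at all other times. By
Proposition~\ref{ode}(i) there are constants $C_j$, independent of $M$, such that $g_M(t)+C_jt$ is
non--decreasing between replacements as long as $t<S_{M,j}$. At a replacement the left limit of
$g_M$ is $\eps_M$, its least possible value. So $g_M(t)+C_jt$ is non--decreasing on all of
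$[0,S_{M,j})$. By Helly's theorem a further subsequence converges pointwise on $[0,T_*)$ to a
function $g$, and $g(t)+C_jt$ is non--decreasing on $[0,S_j)$.

The left limit $g(t-)$ is lower semicontinuous, so
\[
R=\{t\in(0,T_*):g(t-)>0\}
\]
is open. We let $\Sigma$ consist of the finite times in $[0,T_*]\setminus R$. Since
$g_M^{-2/3}\le1+y_M$ almost everywhere, Fatou's lemma shows that $g^{-2/3}$ is integrable on bounded
subintervals of $[0,T_*)$. Hence $\Sigma$ is a null set.

If $t\in R$, monotonicity shows that $g_M\ge c>0$ on a neighbourhood of $t$ for all large $M$. There
no replacement takes place and $y_M$ is bounded. By Lemma~\ref{compact} and a diagonal argument we
may assume that $\gamma_M$ converges locally uniformly on $R$, in $C^3$, to a classical solution
$\gamma$, and that $y_M\to y$ and $v_M\to v$ in $L^1_{\rm loc}(R)$. In particular $g=(1+y)^{-3/2}$
almost everywhere in $R$.

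If $t\in\Sigma\cap(0,S_j)$, then $g(r)\le C_j(t-r)$ for $r<t$. This is the lower bound in (ii). It
implies $\liminf_{h\to0}h^{-1/3}\int_{t-h}^t(1+y)>0$. For a locally integrable function the set of
points with this property has zero $\mathcal H^{1/3}$--measure~\cite[Section 2.4.3]{EG}. This proves
(ii).

\emph{Step 3: the inequalities.} Put $\gamma(0)=\gamma_0$. For $t\in\Sigma\cap(0,T_*)$ let
$\gamma(t)$ be any $C^1$--limit point of $\gamma_M(t)$. Since $E(\gamma_M(r))\to E(\gamma(r))$ for
$r\in R$, property (b) follows from~\eqref{approx} by lower semicontinuity. The $v_M$ are bounded in
$L^2$ and $\Sigma$ is null, so $v_M\to v$ in $L^1$ on compact subintervals of $[0,T_*)$. Thus (c)
follows from~\eqref{approx} if one of the two times lies in $R$. In general we insert a time of $R$
between them.

\emph{Step 4: collapse.} Let $T_*<\infty$. Choose $M_j\to\infty$ in our subsequence with
$t_j:=S_{M_j,j}\to T_*$, and apply Lemma~\ref{lsc} to the networks $\gamma_{M_j}(t_j)$. They satisfy
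$\rho\le1/j$, so the resulting network $\gamma_*$ is collapsed. We pass to the limit
in~\eqref{approx} with $t=t_j$ and $r\in R\cup\{0\}$, noting that an interval of length $h$
contributes at most $Ch^{1/2}$ to $\int v_M$. This gives (b) and (c) for $\gamma_*$, and the other
values of $r$ in (c) are handled as in Step 3. A Triod is continued from $\gamma_*$ by
Corollary~\ref{pinned}, which preserves (b) and (c).

Finally let $\gamma_0$ be non--degenerate and $T<T_{\max}$. On $[0,T]$ the classical solution has
$\rho$ and $\delta$ bounded away from zero, so it coincides with $\gamma_M$ for large $M$. This
proves (iii).
\end{proof}

\subsection{Long time behaviour}

\begin{teo}\label{convergence}
Let $\gamma$ be the solution of Theorem~\ref{global}. In the case of a Theta--network assume that
$T_*=\infty$ and $\inf_t\ell(\gamma(t))>0$. Then $\Sigma$ is bounded and $\gamma(t)$ converges in
$C^3$ as $t\to\infty$. The non--constant curves of the limit satisfy $V=0$ and have $k=0$ at both
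ends. The limit is balanced unless it is collapsed.
\end{teo}

We use the \L ojasiewicz--Simon inequality in the following form~\cite[Theorem 1]{FM}. Let
$\mathcal L$ be real analytic near a critical point $z_*$ in a Hilbert space, with a Hessian at
$z_*$ that is Fredholm of index zero. Then there are $\vartheta\in(0,\frac12]$ and $C$ such that
\begin{equation}\label{LS}
|\mathcal L(z)-\mathcal L(z_*)|^{1-\vartheta}\le C\|\mathcal L'(z)\|\qquad\text{for $z$ near $z_*$.}
\end{equation}
We apply it to a Lagrangian, which avoids charts for the space of networks.

\begin{proof}
We may assume $T_*=\infty$. Indeed, the curves of a pinned solution are curves of the symmetric
Triods in Corollary~\ref{pinned}, which are global classical solutions.

\emph{Step 1: eventual regularity.} By Proposition~\ref{ode}(i) or (iii) and
Theorem~\ref{global}(ii) there is $h>0$ with the following property. If $r\notin\Sigma$ and
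$y(r)\le1$, then $[r,r+h]$ does not meet $\Sigma$ and $y\le2$ there. Since $y\in L^1(0,\infty)$,
every sufficiently late interval of length $h$ contains such an $r$. So for large times $\gamma$ is
classical, $\delta$ is bounded below and
\begin{equation}\label{late}
y'+Q\le Cy .
\end{equation}
It follows that $y(t)\le Cy(r)$ for $0\le t-r\le2$, and that $y\to0$.

\emph{Step 2: a gradient inequality.} Let $E_\infty=\lim E(\gamma(t))$ and
$\mathcal E(t)=E(\gamma(t))-E_\infty$. We claim that $\mathcal E^{1-\vartheta}\le Cy^{1/2}$ for large
$t$ and some $\vartheta\in(0,\frac12]$. Otherwise there are $t_n\to\infty$ with
\begin{equation}\label{contra}
\mathcal E(t_n)^{1-1/n}>n\,y(t_n)^{1/2}.
\end{equation}

Suppose first that $\ell(\gamma(t_n))$ stays away from zero. Write
$\mathbf e(\theta)=(\cos\theta,\sin\theta)$, and put $P^i=0$ in the case of a Theta--network. For
$\theta^i\in H^1(0,1)$, $L^i>0$ and $f^i,p\in\R^2$ define
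\[
\mathcal L=\sum_i\Big(\frac1{L^i}\int_0^1(\theta^i_x)^2\dd x+L^i
+\Big\la f^i,\,p+L^i\int_0^1\mathbf e(\theta^i)\dd x-P^i\Big\ra\Big).
\]
This function is analytic, and its Hessian is a compact perturbation of an isomorphism. Let $z_n$
consist of the tangent angles of $\gamma(t_n)$, normalised by $\theta^i(0)\in[0,2\pi]$, its lengths,
the forces $f^i=F^i(0)$, and the vector $p=\gamma^i(0)-\gamma^i(1)+P^i$. Then
$\mathcal L(z_n)=E(\gamma(t_n))$. At $z_n$ the derivatives with respect to $f^i$ and $p$ vanish, and
on each curve
\[
\partial_\theta\mathcal L\,[\phi]=\int\la F(0)-F,\nu\ra\phi\dd s,\qquad
\partial_L\mathcal L=\int_0^1\la F(0)-F,\tau\ra\dd x .
\]
Since $F_s=-V\nu$, we get $\|\mathcal L'(z_n)\|\le Cy(t_n)^{1/2}$. By Lemma~\ref{static} the angles
are bounded in $H^2$ and the forces are bounded. So a subsequence of $z_n$ converges to a critical
point $z_*$ with $\mathcal L(z_*)=E_\infty$, and~\eqref{LS} contradicts~\eqref{contra}.

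In the remaining case $\gamma$ is a Triod and, say, $L^1(t_n)\to0$ along a subsequence. The other two
lengths then stay away from zero. We replace the first summand of $\mathcal L$ by
\[
m+\la f^1,\,p+m\,\mathbf e(\alpha)-P^1\ra,\qquad(m,\alpha)\in\R^2,
\]
which is analytic also at $m=0$. In $z_n$ we choose $m>0$ and $\alpha\in[0,2\pi]$ with
$P^1-O=m\,\mathbf e(\alpha)$. Lemma~\ref{straight} applies to the short curve and gives
\[
\int_{\gamma^1}k^2\dd s+(L^1-m)\le Cy,\qquad
|\tau^1(0)-\mathbf e(\alpha)|+|F^1(0)+\tau^1(0)|\le Cy^{1/2}.
\]
Hence $\mathcal L(z_n)=E(\gamma(t_n))+O(y)$. The new derivatives $1+\la f^1,\mathbf e(\alpha)\ra$ and
$m\la f^1,J\mathbf e(\alpha)\ra$ are $O(y^{1/2})$. As $y^{1-\vartheta}\le y^{1/2}$ for small $y$, we
reach the same contradiction.

\emph{Step 3: convergence.} By Step 2, $-(\mathcal E^\vartheta)'\ge cy^{1/2}$ while $\mathcal E>0$,
and $y=0$ afterwards. So $y^{1/2}$ is integrable at infinity. By~\eqref{velocity} we have
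$\|\gamma_t\|_\infty\le C\|V\|_\infty\le CQ^{1/2}$, where for Triods we use that $V$ vanishes at
$x=1$. With~\eqref{late} we obtain, for large $n$,
\[
\int_n^{n+1}\|\gamma_t\|_\infty\dd t\le C\Big(\int_n^{n+1}Q\dd t\Big)^{1/2}
\le C\sup_{[n,n+1]}y^{1/2}\le C\int_{n-1}^ny^{1/2}\dd t .
\]
Summing over $n$ shows that $\gamma(t)$ converges uniformly. It is bounded in $H^4$ by
Lemma~\ref{static}, so it converges in $C^3$. The properties of the limit follow from $y\to0$.
\end{proof}

\subsection{Singularities in finite time}

In each example we bound $y$ from below, so that the energy inequality bounds the lifespan.

\begin{teo}\label{examples}
\begin{itemize}
\item[(i)] There is a non--degenerate Triod with $T_{\max}<\infty$ for which $\ell$ stays away from
zero and $\delta\to0$ as $t\to T_{\max}$.
\item[(ii)] Let $P^1,P^2,P^3$ be the vertices of a triangle whose angle at $P^1$ exceeds $120$
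degrees, and let $m=|P^2-P^1|+|P^3-P^1|$. There is $\eps>0$ such that every non--degenerate Triod
with $E\le m+\eps$ has $T_{\max}<\infty$, with $\delta$ staying away from zero and $L^1\to0$. Such
Triods exist.
\item[(iii)] For every Theta--network with $E_0=E(\gamma_0)\le8/3$ we have $T_*\le36E_0$, and
$\gamma_*$ is a point.
\end{itemize}
\end{teo}
\begin{proof}
(i) Let $h=1/10$, $P^1=(-1,0)$, $P^2=(1,h)$ and $P^3=(1,-h)$. Let $\gamma_0^1$ be the segment from
the origin to $P^1$, let $\gamma_0^2$ be the graph of $h(2x^2-x)$ over $[0,1]$, and let $\gamma_0^3$
be its mirror image in the horizontal axis. This Triod is non--degenerate and
$E_0\le3+41h^2<7/2$. By uniqueness the solution stays symmetric, so $\gamma^1$ and $O$ lie on the
axis. Therefore $h\le L^2=L^3<2$. Moreover $L^2\ge2-L^1$ gives $E_0\ge4-L^1$, so $L^1>1/2$.

The vertical component of $\tau^2(0)$ is negative initially. It stays negative, because by symmetry
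its vanishing would give $\delta=0$, which Lemma~\ref{static} excludes. Its mean over $\gamma^2$,
however, is $h/L^2\ge h/2$. Hence $\int_{\gamma^2}|k|\ge h/2$. Also
$\int_{\gamma^2}|k|\le\frac12\int_{\gamma^2}(k^2+1)\le E_0/4<1$. By Lemma~\ref{straight},
$y\ge\int_{\gamma^2}k^2\ge h^2/8$. So $T_{\max}\le8E_0/h^2$, and $\delta\to0$ by
Theorem~\ref{wellposed}.

(ii) The function $O\mapsto\sum_i|O-P^i|$ attains its minimum $m$ only at $P^1$. So along the flow
$\|k\|^2\le\eps$, and as $\eps\to0$ the junction tends to $P^1$ and $\tau^2(0),\tau^3(0)$ tend to the
unit vectors $u^2,u^3$ pointing from $P^1$ to $P^2,P^3$, uniformly in time. These vectors are
linearly independent and $|u^2+u^3|<1$. For small $\eps$ we thus have $\delta\ge c$,
$|\sum_i\tau^i(0)|\ge c$, and $L^2,L^3\ge c$. When $y\le1$, Lemma~\ref{straight} and the balance of
forces give
\begin{equation}\label{force}
\Big|\sum_i\tau^i(0)\Big|\le2\sum_i|k^i_s(0)|\le12\,y^{1/2}.
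\end{equation}
So $y$ is bounded below, $T_{\max}<\infty$, and $L^1\to0$ by Theorem~\ref{wellposed}. Three segments
issuing from a point close to $P^1$ form such a Triod.

(iii) Every curve has $\int|k|\le E_0/2\le4/3$. Hence no non--constant curve is closed, which shows
that a collapsed network of this energy is a point. It also shows that each $\tau^i(0)$ is within
$\int_{\gamma^i}|k|$ of the direction from the first junction to the second. At a time
$t\notin\Sigma$ with $y\le1$, Lemma~\ref{straight} gives $\int_{\gamma^i}|k|\le2y^{1/2}$, and
\eqref{force} gives $3-6y^{1/2}\le12y^{1/2}$. So $y\ge1/36$ almost everywhere, and (b) gives
$T_*\le36E_0$.
\end{proof}

\begin{rem}
Restarting at a positive time gives initial data in (i) and (ii) that are smooth and satisfy all
compatibility conditions. So neither of the two non--degeneracy assumptions in~\cite{DLP19,GMP20}
can be dropped. In (i) two of the curves cross, and $\|k_s\|_\infty\to\infty$ by~\eqref{angle}.
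\end{rem}

\section{$C^1$--Flow}

A Triod evolves by the $C^1$--flow if $\la\gamma_t,\nu\ra=V$, if $k=0$ at the points $P^i$, and if at
the junction
\begin{equation}\label{C1bc}
\sum_i\tau^i=0,\qquad\sum_ik^i=0,\qquad\sum_i\big(2k^i_s\nu^i+(k^i)^2\tau^i\big)=0 .
\end{equation}
The last condition is $\sum_iF^i=0$, as in~\cite[Section 2]{MPP}. (In~\cite[Section 4]{GMP19} its
lower order term is printed with the opposite sign.) By~\eqref{var2} we again have $E'=-y$.

\begin{teo}\label{C1}
There is a smooth embedded Triod, with angles of $120$ degrees and straight near all its ends, from
which no classical solution of the $C^1$--flow exists for all times.
\end{teo}
\begin{proof}
We first find a universal $\eta>0$ such that the boundary conditions and $\|k\|\le\eta$ imply
$\|k\|\le2\|V\|$. Integration by parts gives
\[
\int Vk=2\|k_s\|^2+\|k\|^2-\int k^4+2\sum_ik^i(0)k^i_s(0).
\]
The kernel of $(a^i)\mapsto\sum_ia^i\nu^i$ is spanned by $(1,1,1)$. So by~\eqref{C1bc} the numbers
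$k^i_s(0)$ agree up to $C\|k\|_\infty^2$, and the last sum is at most $C\|k\|_\infty^3$ in modulus.
Let $N^2=\|k\|^2+\|k_s\|^2$. Since $k$ vanishes at $x=1$, we have $\|k\|_\infty^2\le2\|k\|N$. Thus
$\int Vk\ge(1-C\eta-2\eta^2)N^2$, which proves the claim.

Take three segments of lengths $r,1,1$ that meet at $120$ degrees. Bend the two long ones away from
each other by an angle $\beta$, smoothly and within their middle thirds. For small $\beta$ and much
smaller $r$ the triangle of endpoints has an angle of more than $120$ degrees at $P^1$, and the
energy $E_0$ is at most $m+\eta^2$, where $m=|P^2-P^1|+|P^3-P^1|$. Every Triod with these endpoints
has length at least $m$. So $\|k\|\le\eta$ along the flow, and therefore $y\ge\frac14\|k\|^2$.

Moreover $\|k\|\ge c>0$ along the flow. Otherwise, in the limit, $P^i=O+L^i\tau^i$ with $L^i\ge0$ and
unit vectors satisfying $\sum_i\tau^i=0$. Then $P^2-P^1$ and $P^3-P^1$ would lie in the convex cone
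spanned by $\tau^2$ and $\tau^3$, whose opening is only $120$ degrees. Hence the lifespan is at most
$4E_0/c^2$.
\end{proof}

This Triod satisfies all compatibility conditions, so a solution exists for a short
time~\cite{GMP19,BP}. Since the angles cannot degenerate, the long time criterion of~\cite{BP} shows
that the lengths do not stay away from zero as the maximal time is approached.

\end{document}
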